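# Directional Inference for Hierarchical Multiple Tests under Arbitrary Gaussian Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study two-sided tests that are carried out in a prespecified order, each rejection being reported with a sign. Such procedures control the probability of rejecting a true hypothesis, but it has been an open question whether they still do so for correlated normal statistics when wrong signs also count as errors. We settle this question for the fixed-sequence test and for serial gatekeeping with Bonferroni families. The paper has two parts. (i) On the theoretical side, we prove that these procedures keep their nominal level for every correlation matrix, every mean vector and every number of hypotheses. For serial gatekeeping with arbitrary valid family tests, we show that the level can be exceeded and we find the exact worst case. (ii) On the methodological side, we give a guarded skip-down algorithm that controls directional errors for any graphical testing strategy. One step of the proofs resembles the critical set argument of Lu, Neykov and Liu (2017), but works with the random set of statistics that have the correct sign.

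## 1 Introduction

Hypotheses often come with a hierarchy. In a clinical trial, secondary endpoints are examined only after the primary ones are significant. The simplest such rule is the fixed-sequence test, which tests $H_1,H_2,\ldots$ at the full level $\alpha$ and stops at the first acceptance (Maurer et al., 1995). Its extensions include serial gatekeeping (Westfall and Krishen, 2001), the fallback test (Wiens, 2003) and graphical tests (Bretz et al., 2009; Burman et al., 2009). All of them control the familywise error rate under any dependence.

A two-sided rejection is almost always read as a statement about a sign, and the familywise guarantee does not cover that statement. Let $X\sim N(\theta,\Sigma)$, where $\Sigma$ is an $m\times m$ correlation matrix, and let $H_j:\theta_j=0$. A rejection of $H_j$ is reported with the sign of $X_j$. The directional familywise error rate is

$$
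\mathrm{dFWER}=\mathbb P\big(\text{some }H_j\text{ is rejected with }\theta_jX_j\le 0\big). \tag{1.1}
$$

It counts both rejections of true hypotheses and wrong signs. We ask whether hierarchical tests satisfy $\mathrm{dFWER}\le\alpha$.

The study of (1.1) for stepwise tests goes back to Shaffer (1980). She proved control for a step-down test with independent statistics under a condition on the marginals, and gave a counterexample without that condition. Finner (1999) extended her theorem to a large class of closed tests. Guo and Romano (2015) and Heller and Solari (2024) developed new procedures, mainly for independent statistics. Westfall et al. (2013) examined dependent closed tests numerically and described the problem as largely open. Normality alone is no guarantee in questions of this kind: Dobriban (2026) showed that the Benjamini–Hochberg procedure can fail for correlated two-sided normal tests.

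The closest work is Grandhi et al. (2019), on the fixed-sequence test. Under unrestricted dependence, they show that the levels $\alpha/2^{j-1}$ control (1.1) and cannot be increased. For the usual test, their general bound is $(m+1)\alpha/2$. They obtain the bound $\alpha$ under independence and under positive dependence combined with likelihood ratio conditions. For normal statistics, this covers $m=2$ and restricted covariance structures when $m\ge3$. The general normal case is left undecided.

Our approach has a parallel in a different subject. Lu, Neykov and Liu (2017) infer monotone invariants of a graphical model by a skip-down method, which tests only the edges that are critical for the graph found so far. They prove validity by tracing any wrong conclusion to the critical set of the true graph. They do not consider signs, and their argument cannot be used as it stands: when every $\theta_j$ is nonzero, no true hypothesis is critical, yet wrong signs can occur. We work instead with the random set of statistics that have the correct sign. Each error is then charged to the outcomes in which the erring hypothesis, or its family, is critical for this set.

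We obtain results of three kinds.

- **Methodology.** Algorithm 1 takes any monotone weighted Bonferroni strategy and controls (1.1) for every $\Sigma$, after a level adjustment from $0.05$ to $0.049995$. At a given nominal level it makes the same rejections as the usual procedure for the fallback test, and for any graph when the correlations are moderate.

- **Theory of Inference.** The unmodified fixed-sequence test has $\mathrm{dFWER}\le\alpha$ for all $m,\theta,\Sigma$ and $\alpha$, for normal and for multivariate $t$ statistics. In the normal case the same holds for serial gatekeeping with Bonferroni families, where the last family may use any two-sided single-step test (Theorem 4.1). The main tool is a new inequality for the Gaussian measure of convex sets (Lemma 4.3).

- **Fundamental Limits.** Serial gatekeeping does not preserve directional control in general. If each family is tested by an arbitrary valid procedure, the worst-case error is exactly $\alpha+\bar\Phi(2z_{\alpha/2}-z_\alpha)$, however many families there are (Theorems 4.4 and 6.1). At $\alpha=0.05$ this is about $0.0615$.

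### 1.1 Notation

Let $V=\{1,\ldots,m\}$ and $Z=X-\theta$. The matrix $\Sigma$ may be singular. We write $\Phi$ for the standard normal distribution function, $\bar\Phi=1-\Phi$ and $z_a=\bar\Phi^{-1}(a)$, with $z_0=\infty$. Throughout, $\alpha\in(0,1)$ and $c=z_{\alpha/2}$. The standard Gaussian measure on $\mathbb R^m$ is $\gamma$. For $A\subseteq\mathbb R^m$, let $A^{+h}=\{x+y:x\in A,\ \|y\|_2\le h\}$. A set $K$ is symmetric if $K=-K$.

### 1.2 Paper Organization

Section 2 defines the procedures, and Section 3 presents the guarded algorithm. Section 4 states the main theorems. Section 5 treats estimated variances, and Section 6 gives lower bounds. Section 7 lists what remains open. The proofs are in the supplement.

## 2 Preliminaries on Hierarchical Tests

**Definition 2.1** (Serial gatekeeping). Partition $V$ into ordered families $F_1,\ldots,F_r$, each with its own test. The family $F_k$ is tested if and only if all hypotheses in $F_1,\ldots,F_{k-1}$ have been rejected. A family test is *single-step* if it rejects $H_j$ when $|X_j|>t_j$, for fixed thresholds $t_j$.

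The fixed-sequence test is the case in which every family is a singleton and $t_j=c$.

A second class of procedures passes the level of a rejected hypothesis on to others (Hommel et al., 2007; Goeman and Solari, 2010).

**Definition 2.2** (Monotone weights). Numbers $w_i(Q)\ge0$, indexed by $Q\subseteq V$ and $i\notin Q$, are *monotone weights* if

$$
\sum_{i\notin Q}w_i(Q)\le1,\qquad w_i(Q)\le w_i(Q')\ \text{ whenever }Q\subseteq Q'\text{ and }i\notin Q'.
$$

Put $c_i(Q)=z_{\alpha w_i(Q)/2}$. The *ordinary procedure* starts from $R=\varnothing$ and keeps adding to $R$ an index $i\notin R$ with $|X_i|>c_i(R)$, until there is none.

By monotonicity, the output does not depend on the order of the additions. We always have $c_i(Q)\ge c$. We write $c_*$ for the largest finite value of $c_i(Q)$.

A graphical test is specified by initial weights $v_j\ge0$ with $\sum_jv_j\le1$ and a substochastic transition matrix on $V$. Its weight $w_i(Q)$ is the probability that the Markov chain started from $v$ first leaves $Q$ at $i$, where starting at $i$ counts. We call the graph *non-splitting* if all transition probabilities are $0$ or $1$. Examples are:

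- the fixed-sequence test, a chain with all initial weight on its first vertex;
- the fallback test, a chain with arbitrary initial weights;
- the cyclic fallback test, in which the last vertex points back to the first.

## 3 Inferential Methods for Signs

### 3.1 A Guarded Skip-Down Algorithm

Given a set $Q$, call $i\notin Q$ *critical for* $Q$ if $w_i(Q)>0$. This notion plays the role of the critical edge set of Lu et al. (2017), with the weights in place of a graph invariant. The reference set for our analysis is the *sign set*

$$
P(X)=\{j:\theta_jX_j>0\}. \tag{3.1}
$$

Suppose $H_i$ is wrongly rejected using weight received from correct rejections $Q$. Move $X_i$ back towards zero, letting the other statistics follow their regression on $X_i$. If the statistics in $Q$ keep their signs, then $Q\subseteq P(X)$ along the way, and $i$ is critical for the sign set. The next definition ensures that they do.

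**Definition 3.1** (Guarded critical set). Fix $\rho\in(0,1]$. A set $Q$ *guards* $i\notin Q$ if $w_i(Q)>0$ and $|X_j|>\rho\,c_i(Q)$ for all $j\in Q$. For $R\subseteq V$, let $\mathcal C(R)$ be the set of $i\notin R$ that are guarded by some $Q\subseteq R$. Let $\tau_i(R)$ be the minimum of $c_i(Q)$ over these $Q$.

---

**Algorithm 1** Guarded Skip-Down Method

**Input:** statistics $X$, monotone weights, and a bound $\rho$ on the absolute correlations ($\rho=1$ is always allowed).

Set $R=\varnothing$.

**repeat**

  Compute $\mathcal C(R)$ and skip all other hypotheses.

  Add to $R$ every $i\in\mathcal C(R)$ with $|X_i|>\tau_i(R)$.

**until** $R$ does not change.

**Output:** reject $H_i$ for $i\in R$, with the sign of $X_i$.

---

No search over all subsets is needed. If $Q\subseteq R$ guards $i$, then so does the larger set $\{j\in R:|X_j|>\rho c_i(Q)\}$. Hence only the at most $|R|+1$ upper level sets of $|X_j|$ in $R$ have to be tried.

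### 3.2 Case Study for the Algorithm

In many cases the guard changes nothing.

**Proposition 3.2.** Algorithm 1 makes the same rejections as the ordinary procedure in each of the following cases:

(a) the weights come from a non-splitting graph;

(b) $\rho c_*\le c$.

**Example 3.1** (Fallback test). By (a), the fallback test and its cyclic version are instances of Algorithm 1 with $\rho=1$.

**Example 3.2** (Moderate correlation). Let $\alpha=0.05$. If all positive weights are at least $1/2$, $1/4$ or $1/10$, then (b) holds for $\rho=0.87$, $0.78$ or $0.69$, respectively. The graph and the number of hypotheses are otherwise arbitrary.

## 4 Theory of Hierarchical Tests

### 4.1 Validity of Fixed-Sequence and Gatekeeping Tests

The following theorem is our main result.

**Theorem 4.1** (Serial gatekeeping). Suppose that every family test is single-step and that

$$
\sum_{j\in F_k}2\bar\Phi(t_j)\le\alpha\quad(k<r),\qquad \mathbb P\big(|Z_j|\le t_j\text{ for all }j\in F_r\big)\ge1-\alpha. \tag{4.1}
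$$

Then $\mathrm{dFWER}\le\alpha$ for every $\theta\in\mathbb R^m$ and every correlation matrix $\Sigma$.

The first condition describes weighted Bonferroni tests. The second also allows the two-sided tests of Dunnett (1955) and Šidák (1967). Taking singletons answers the question left by Grandhi et al. (2019).

**Corollary 4.2** (Fixed-sequence test). The test that rejects $H_1,H_2,\ldots$ in turn, for as long as $|X_j|>z_{\alpha/2}$, has $\mathrm{dFWER}\le\alpha$ for all $m$, $\theta$ and $\Sigma$.

We outline the proof. Let $D_k$ be the event that the first error is in $F_k$. Let $T_k$ be the event that $F_k$ is the critical family of the sign set, that is, the first family not contained in $P(X)$. The events $T_k$ are disjoint, so it is enough to show $\mathbb P(D_k)\le\alpha\,\mathbb P(T_k)$, with a small change of $T_k$ for the last family. In standard Gaussian coordinates, $T_k$ contains the $c$-neighborhood of $D_k$. The comparison therefore follows from a geometric inequality.

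**Lemma 4.3** (Gate inequality).

(a) If $A$ is a Borel set with $\gamma(A)\le\alpha/2$, then $\gamma(A)\le\alpha\,\gamma(A^{+c})$.

(b) If $C$ is convex and $K$ is symmetric and convex with $\gamma(K)\ge1-\alpha$, then

$$
\gamma(C\setminus K)\le\alpha\,\gamma(C^{+c}). \tag{4.2}
$$

Part (a) is a direct consequence of Gaussian isoperimetry. Part (b) goes beyond it, because $C\setminus K$ can have measure up to $\alpha$, and its proof also uses the Gaussian correlation inequality. Equality holds in (4.2) when $C=\mathbb R^m$ and $\gamma(K)=1-\alpha$. It also holds when $K=\{|x_1|\le c\}$ and $C=\{x_1>c\}$.

For arbitrary family tests, the level may be exceeded, but the excess does not accumulate along the sequence.

**Theorem 4.4** (Arbitrary family tests). Suppose that the test of each family depends only on that family's statistics, never rejects $H_j$ when $|X_j|\le c$, and has $\mathrm{dFWER}\le\alpha$ when used alone. Then serial gatekeeping has

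$$
\mathrm{dFWER}\le\alpha+\bar\Phi(2c-z_\alpha). \tag{4.3}
$$

### 4.2 Validity of Graphical Tests

Let $\varepsilon_\alpha=2\bar\Phi(2c)$. At $\alpha=0.05$ we have $\varepsilon_\alpha<9\times10^{-5}$.

**Theorem 4.5** (Monotone weights). Suppose that $|\Sigma_{ij}|\le\rho$ for $i\ne j$, where $\rho\in(0,1]$. For all monotone weights and all $\theta$:

(a) Algorithm 1 has $\mathrm{dFWER}\le\alpha/(1-\varepsilon_\alpha)$.

(b) The ordinary procedure has

$$
\mathrm{dFWER}\le\frac{\alpha}{2\bar\Phi(\Delta)(1-\varepsilon_\alpha)},\qquad \Delta=\max\{0,\ c_*-c/\rho\}.
$$

Since $\varepsilon_\alpha$ increases with $\alpha$, running Algorithm 1 at the level $\alpha(1-\varepsilon_\alpha)$ gives $\mathrm{dFWER}\le\alpha$. By Proposition 3.2, the unmodified fallback test at level $0.05$ has $\mathrm{dFWER}<0.050005$ under every correlation matrix.

Now take $\rho=1$ in (b), and suppose that the positive weights are bounded below by a constant. Then $\Delta\to0$ as $\alpha\to0$. The ordinary procedure thus has $\mathrm{dFWER}\le\alpha(1+o(1))$, uniformly in $m$, $\theta$, $\Sigma$ and the graph.

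## 5 Extension to Estimated Variances

A common unknown scale can be handled exactly.

**Theorem 5.1.** Let $S>0$ be independent of $X$. Apply single-step serial gatekeeping to the statistics $X_j/S$, with families of a common size $b$ and a common threshold $t$ such that $b\,\mathbb P(|Z_1|>tS)\le\alpha$. Then $\mathrm{dFWER}\le\alpha$.

The case $b=1$, $\nu S^2\sim\chi^2_\nu$ is the fixed-sequence $t$-test with any number of degrees of freedom. With separate variance estimates, the results hold asymptotically.

**Theorem 5.2.** Fix $m$. Let $X_{n,j}=(\theta_{n,j}+Z_{n,j})/S_{n,j}$, where $Z_n$ converges in distribution to $N(0,\Sigma)$, each $S_{n,j}>0$ converges to $1$ in probability, and $\theta_n$ is an arbitrary deterministic sequence. Then the bounds of Theorems 4.1 and 4.5 hold for $\limsup_n\mathrm{dFWER}$.

No condition on the signal strength is required. For example, the theorem applies to the signs of a prespecified list of edges in a Gaussian graphical model, whenever the debiased estimators are jointly asymptotically normal.

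## 6 Lower Bounds

A single test of a false hypothesis reports a wrong sign with probability below $\alpha/2$. The next theorem shows that a sequence of such tests can use up the whole level, and that (4.3) cannot be improved.

**Theorem 6.1.** Let $\alpha\in(0,1)$.

(a) For the fixed-sequence test with $m=2$, the supremum of $\mathrm{dFWER}$ over $\Sigma$ and over $\theta$ with both coordinates nonzero equals $\alpha$.

(b) The supremum of $\mathrm{dFWER}$ over the procedures and models of Theorem 4.4 equals $\alpha+\bar\Phi(2c-z_\alpha)$. It is approached by one two-sided gatekeeper followed by a one-sided Dunnett test.

Part (b) shows that the last family in Theorem 4.1 cannot use an arbitrary valid test. Its acceptance region in this example is convex but not symmetric.

## 7 Discussion

The directional problem is now settled for the fixed-sequence test and for serial gatekeeping under (4.1), and the worst case of general serial gatekeeping is known exactly. For other graphs our results fall short of exact control in two ways. First, we do not know whether the factor $1/(1-\varepsilon_\alpha)$ in Theorem 4.5 can be removed. Second, when a graph splits its weights and some correlations exceed $c/c_*$, we have only the bound in Theorem 4.5(b) for the unmodified procedure. Algorithm 1 remains valid in that case, but whether the guard is ever necessary is open.

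---

# Supplementary Material

We use two published inequalities.

- **Gaussian isoperimetry** (Borell, 1975; Sudakov and Tsirelson, 1978). For a Borel set $A$ and $h\ge0$, $\gamma(A^{+h})\ge\Phi\big(\Phi^{-1}(\gamma(A))+h\big)$.
- **Gaussian correlation inequality** (Royen, 2014). For symmetric convex sets $K$ and $L$, $\gamma(K\cap L)\ge\gamma(K)\gamma(L)$.

Changing the sign of a coordinate turns $\Sigma$ into another correlation matrix and preserves all our assumptions. In Sections S.1 and S.2 we therefore take $\theta_j\ge0$ for all $j$, and we call $j$ *null* if $\theta_j=0$.

## S.1 Proofs of Results on Gatekeeping

### S.1.1 Proof of Lemma 4.3

Let $g(x)=\Phi(\Phi^{-1}(x)+c)$ on $[0,1]$. Its derivative $\exp(-c\,\Phi^{-1}(x)-c^2/2)$ is positive and decreasing, so $g$ is increasing and concave. Moreover,

$$
g(0)=0,\qquad g(\alpha/2)=1/2,\qquad g(1)=1.
$$

Concavity gives $g(x)\ge x/\alpha$ on $[0,\alpha/2]$. Isoperimetry gives $\gamma(A^{+c})\ge g(\gamma(A))$. Together these prove (a).

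For (b), let $E=C\setminus K$ and $p=\gamma(E)\le\alpha$. If $p\le\alpha/2$, then $\gamma(C^{+c})\ge g(\gamma(C))\ge g(p)\ge p/\alpha$. Otherwise write $p=\alpha(1+\sigma)/2$ with $\sigma\in(0,1]$.

The set $L=C\cap(-C)$ is symmetric and convex. Since $K$ is symmetric, $E\cup(-E)\subseteq K^c$ and $E\cap(-E)=L\setminus K$. Hence

$$
\gamma(L\setminus K)\ge2p-\alpha=\alpha\sigma.
$$

The correlation inequality gives $\gamma(L\cap K)\ge(1-\alpha)\gamma(L)$, and so $\gamma(L\setminus K)\le\alpha\gamma(L)$. It follows that $\gamma(L)\ge\sigma$. Therefore

$$
\gamma(C)\ge p+\gamma(L\cap K)\ge\frac{\alpha(1+\sigma)}2+(1-\alpha)\sigma=(1-\sigma)\cdot\frac\alpha2+\sigma\cdot1 .
$$

By isoperimetry and the concavity of $g$,

$$
\gamma(C^{+c})\ge g(\gamma(C))\ge\frac{1-\sigma}2+\sigma=\frac p\alpha. \qquad\square
$$

### S.1.2 Proof of Theorem 4.1

Choose unit vectors $a_j\in\mathbb R^m$ with $\langle a_i,a_j\rangle=\Sigma_{ij}$, and put $x_j(\omega)=\theta_j+\langle a_j,\omega\rangle$. Under $\gamma$, the vector $x(\omega)$ has the law of $X$. Each $x_j$ is $1$-Lipschitz. Both conditions in (4.1) force $t_j\ge c$.

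Let $\ell$ be the index of the first family that contains a null, with $\ell=r$ if there is no null. Write $B_k=F_1\cup\cdots\cup F_{k-1}$, and define the convex sets

$$
C_k=\{x_j>c\text{ for all }j\in B_k\},\qquad K=\{|\langle a_j,\omega\rangle|\le t_j\text{ for all }j\in F_\ell\}.
$$

The set $K$ is symmetric. By (4.1), together with the union bound if $\ell<r$, we have $\gamma(K)\ge1-\alpha$. Define

$$
D_k=C_k\cap\{x_j<-t_j\text{ for some }j\in F_k\}\quad(k<\ell),\qquad D_\ell=C_\ell\setminus K.
$$

Our plan is to show three facts:

(1) every error lies in some $D_k$;

(2) there are disjoint sets $T_k$ with $D_k^{+c}\subseteq T_k$ for $k<\ell$ and $C_\ell^{+c}\subseteq T_\ell$;

(3) $\gamma(D_k)\le\alpha\gamma(T_k)$ for all $k\le\ell$.

For (1), suppose that the first error is in $F_k$. Every hypothesis in $B_k$ was then rejected correctly. So $B_k$ contains no null, which gives $k\le\ell$, and $\omega\in C_k$. If $k<\ell$, the error is a wrong sign and $\omega\in D_k$. If $k=\ell$, the erring index $j$ is either null with $|x_j|>t_j$, or has $x_j<-t_j$. In both cases $|\langle a_j,\omega\rangle|>t_j$, so $\omega\in D_\ell$.

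For (2), let

$$
T_k=\{x_j>0\text{ for all }j\in B_k\}\cap\{x_j\le0\text{ for some }j\in F_k\}\quad(k<\ell),
$$

$$
T_\ell=\{x_j>0\text{ for all }j\in B_\ell\}.
$$

These sets are disjoint. A displacement of length at most $c$ changes each $x_j$ by at most $c$, and $t_j\ge c$. This gives the stated inclusions.

For (3), let $k<\ell$. Since $\theta_j\ge0$, we have $\gamma(D_k)\le\sum_{j\in F_k}\bar\Phi(t_j)\le\alpha/2$, so Lemma 4.3(a) applies. For $k=\ell$, apply Lemma 4.3(b) to $C_\ell$ and $K$.

Summing over $k$ gives $\mathrm{dFWER}\le\alpha\sum_k\gamma(T_k)\le\alpha$. $\square$

### S.1.3 Proof of Theorem 4.4

Keep $\ell$, $C_k$ and $T_k$ as above. For $k\le\ell$, now let $D_k$ be the intersection of $C_k$ with the event that the test of $F_k$, used alone, makes an error. As before, every error lies in some $D_k$, and by assumption $\gamma(D_k)\le\alpha$.

For $k<\ell$, every point of $D_k$ has $x_j<-c$ for some $j\in F_k$. This has two consequences. First, $D_k^{+c}\subseteq T_k$ for all $k\le\ell$. Second, points in different sets $D_k$ are more than $2c$ apart, because $x_j>c$ on every later set.

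If $\gamma(D_k)\le\alpha/2$ for all $k$, Lemma 4.3(a) gives the bound $\alpha$. Otherwise some $D_k$ has measure $\Phi(y)$ with $-c<y\le-z_\alpha$. The other sets lie outside $D_k^{+2c}$, so isoperimetry gives

$$
\mathrm{dFWER}\le\Phi(y)+\bar\Phi(y+2c).
$$

The right side increases in $y$ for $y>-c$, since then $|y|<y+2c$. Its value at $y=-z_\alpha$ is the bound (4.3). $\square$

## S.2 Proofs of Results on the Skip-Down Method

### S.2.1 Proof of Theorem 4.5

Call $(i,s)$ an *error type* if $s=-1$, or if $i$ is null and $s=+1$. Fix $\Delta\ge0$. Let $D_{i,s}$ be the event that there are a set $Q$ of non-null indices with $i\notin Q$ and a number $d$ such that, with $u=c_i(Q)$,

$$
sX_i>u,\qquad c\le d\le u\le d+\Delta,\qquad X_j>\rho d\ \text{ for all }j\in Q. \tag{S.1}
$$

We first check that every error lies in some $D_{i,s}$. Consider the first step at which an error is made, so that all earlier rejections are correct.

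- For Algorithm 1, take $\Delta=0$. Let $Q$ be the guarding set that attains $\tau_i(R)$, and let $d=u$.
- For the ordinary procedure, take $\Delta$ as in (b). Let $Q$ be the current rejection set, and let $d=\min(u,c/\rho)$. Then $X_j>c\ge\rho d$ for $j\in Q$.

We claim that for every error type,

$$
\mathbb P(D_{i,s})\le\kappa\alpha\,\mathbb E\big[w_i(P(X))\,\mathbb 1\{sX_i>0\}\big],\qquad \kappa=\frac1{2\bar\Phi(\Delta)(1-\varepsilon_\alpha)}. \tag{S.2}
$$

Here $sX_i>0$ implies $i\notin P(X)$, so the weight is defined. Summed over all error types, the integrands in (S.2) are at most $\sum_{i\notin P(X)}w_i(P(X))\le1$. Thus (S.2) implies both parts of the theorem.

To prove the claim, we condition on the regression residual $U=X-X_i\Sigma e_i$, a standard device used for example by Fithian and Lei (2022). Here $e_i$ is the $i$-th coordinate vector. The variable $Y=sX_i$ is independent of $U$ and has the law $N(-\theta_i,1)$. Given $U$, each $X_j$ with $j\ne i$ is a $\rho$-Lipschitz function of $Y$.

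Fix $U$, and let $A$ be the set of values of $Y$ at which $D_{i,s}$ occurs. We may assume $A\neq\varnothing$. Take $y\in A$, with $Q,u,d$ as in (S.1). If $|Y-y|<d$, then $Y>0$ and $X_j>0$ for all $j\in Q$. On this interval we therefore have $Q\subseteq P(X)$, and monotonicity gives $w_i(P(X))\ge w_i(Q)$. Writing $M=\mathbb E[w_i(P(X))\mathbb 1\{Y>0\}\mid U]$, we obtain

$$
M\ge w_i(Q)\big[\bar\Phi(y+\theta_i-d)-\bar\Phi(y+\theta_i+d)\big]. \tag{S.3}
$$

Since $\bar\Phi$ is log-concave, the ratio $\bar\Phi(x+h)/\bar\Phi(x)$ is nonincreasing in $x$ for each $h\ge0$. As $y+\theta_i-d\ge u-d\ge0$, it follows that

$$
\frac{\bar\Phi(y+\theta_i+d)}{\bar\Phi(y+\theta_i-d)}\le\frac{\bar\Phi(2d)}{\bar\Phi(0)}\le\varepsilon_\alpha,
\qquad
\frac{\bar\Phi(y+\theta_i)}{\bar\Phi(y+\theta_i-d)}\le\frac{\bar\Phi(u)}{\bar\Phi(u-d)}\le\frac{\alpha w_i(Q)}{2\bar\Phi(\Delta)}.
$$

Combining these bounds with (S.3) gives $\bar\Phi(y+\theta_i)\le\kappa\alpha M$ for every $y\in A$. Letting $y$ decrease to $\inf A$, we get

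$$
\mathbb P(D_{i,s}\mid U)\le\bar\Phi(\inf A+\theta_i)\le\kappa\alpha M.
$$

Taking expectations proves (S.2). $\square$

### S.2.2 Proof of Proposition 3.2

Let $R^\circ$ be the output of the ordinary procedure. Suppose Algorithm 1 rejects some $i\notin R^\circ$, and consider the first step at which this happens. The guarding set satisfies $Q\subseteq R^\circ$, so $|X_i|>c_i(Q)\ge c_i(R^\circ)$. This contradicts the stopping rule of the ordinary procedure.

For the converse, let the ordinary procedure reject $i_1,i_2,\ldots$ in this order, and put $R_k=\{i_1,\ldots,i_k\}$. It suffices to find, for each $k$, a set $Q\subseteq R_{k-1}$ that guards $i=i_k$ and has $w_i(Q)=w_i(R_{k-1})$. Induction on $k$ then shows that Algorithm 1 cannot stop without rejecting $i_k$.

In case (b), take $Q=R_{k-1}$. Every $j\in Q$ has $|X_j|>c\ge\rho c_*\ge\rho c_i(Q)$.

In case (a), the chain follows a deterministic path from each vertex. Let $Q$ consist of the $j\in R_{k-1}$ whose path first leaves $R_{k-1}$ at $i$. These paths stay in $Q$ until they reach $i$, so $w_i(Q)=w_i(R_{k-1})$. Let $j=i_l\in Q$. A path that first leaves $R_{l-1}$ at $j$ goes on to leave $R_{k-1}$ first at $i$. Hence $w_j(R_{l-1})\le w_i(Q)$, and $|X_j|>c_j(R_{l-1})\ge c_i(Q)\ge\rho c_i(Q)$. $\square$

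## S.3 Proofs for Estimated Variances

### S.3.1 Proof of Theorem 5.1

Given $S=s$, the procedure is the one in Theorem 4.1 with all thresholds equal to $ts$. Put $a(s)=2b\bar\Phi(ts)$. If $a(s)<1$, that theorem at level $a(s)$ bounds the conditional error probability by $a(s)$. If $a(s)\ge1$, the same bound is trivial. Finally, $\mathbb E\,a(S)=b\,\mathbb P(|Z_1|>tS)\le\alpha$. $\square$

### S.3.2 Proof of Theorem 5.2

Pass to a subsequence along which the error probability tends to its upper limit, the sign pattern of $\theta_n$ is constant, and $\theta_n\to\mu\in[-\infty,\infty]^m$. The error event is then $\{X_n\in D\}$ for a fixed set $D$. Membership in $D$ is decided by comparing the coordinates with finitely many finite constants, so the boundary of $D$ has probability zero under $\mu+Z$.

By Slutsky's lemma, $X_n$ converges in distribution to $\mu+Z$ in $[-\infty,\infty]^m$. The exactly normal vectors $\theta_n+Z$ have the same limit. Therefore

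$$
\lim_n\mathbb P(X_n\in D)=\mathbb P(\mu+Z\in D)=\lim_n\mathbb P(\theta_n+Z\in D).
$$

Each term of the last sequence obeys the bound for normal statistics. $\square$

## S.4 Proof of Theorem 6.1

The upper bounds are Corollary 4.2 and Theorem 4.4.

For (a), take $Z_2=-Z_1$ and $\theta_1=\theta_2=\delta>0$. The first test errs when $Z_1<-c-\delta$. When $Z_1>c+\delta$, the first test rejects correctly and the second errs. The error probability is $2\bar\Phi(c+\delta)$, which tends to $\alpha$ as $\delta\to0$.

For (b), let $F_1=\{1\}$, with threshold $c$ and mean $\theta_1=c-z_\alpha>0$. Let $F_2=\{2,\ldots,m\}$ consist of nulls with $Z_j=(Z_1+W_j)/\sqrt2$, where $Z_1,W_2,\ldots,W_m$ are independent standard normal variables. The test of $F_2$ rejects $H_j$ when $X_j>q_m$, where $q_m$ is the upper $\alpha$-quantile of $\max_{j\ge2}Z_j$. Used alone, it has $\mathrm{dFWER}\le\alpha$ for every mean vector, because an error on $j$ implies $Z_j>q_m$.

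There are constants $b_m\to\infty$ such that $\max_{j\ge2}W_j-b_m\to0$ in probability. Hence $\sqrt2\,q_m-b_m\to z_\alpha$. In particular $q_m>c$ for large $m$, so the assumptions of Theorem 4.4 hold. Moreover, the event $\{\max_{j\ge2}Z_j>q_m\}$ differs from $\{Z_1>z_\alpha\}$ by an event whose probability tends to zero.

The gatekeeper is rejected correctly exactly when $Z_1>z_\alpha$, and it is rejected with the wrong sign when $Z_1<-(2c-z_\alpha)$. These two events are disjoint. The error probability therefore tends to $\alpha+\bar\Phi(2c-z_\alpha)$ as $m\to\infty$. $\square$
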